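\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sem}{\llbracket-\rrbracket}
\newcommand{\thy}{\mathrm{th}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of the Hennessy-Milner Theorem\\
       for Logic-Induced Bisimulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hennessy-Milner type theorem of De Groot, Hansen
and Kurz, which provides conditions under which logical equivalence for a
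coalgebraic modal logic is a $\rho$-bisimulation. The original proof computes
the dual span of logical equivalence by means of a criterion for a pullback to
be a pushout. We show that the dual span need not be computed: the bisimulation
equation is a substitution instance of an equation obtained by cancelling one
epimorphism. The proof has the original hypotheses and conclusion, and uses no
auxiliary lemmas.
\end{abstract}

\section{Introduction}

In this paper we simplify the proof of an abstract version of the
Hennessy-Milner theorem~\cite{HM85}. The setting is coalgebraic modal logic
over a dual adjunction. Systems are coalgebras for a functor $\fun{T}$,
modalities are described by a functor $\fun{L}$, and a natural transformation
$\rho$ gives them their meaning.

Such a logic may be too weak to detect all differences in behaviour. For this
reason De Groot, Hansen and Kurz~\cite{GHK20} let the logic determine its own
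notion of bisimulation, called \emph{$\rho$-bisimulation}. To a relation $B$
they attach a \emph{dual span} $\ov{B}$, which consists of the pairs of
predicates that agree along $B$, and they require the modalities to preserve
this agreement. Their main result~\cite[Theorem~4.4]{GHK20} gives conditions on
the adjunction, on $\fun{L}$ and on the state space under which logical
equivalence is a $\rho$-bisimulation. Most of its proof, including both lemmas
in the appendix of~\cite{GHK20}, serves to determine $\ov{B}$ up to
isomorphism. This suggests a question:
\begin{center}
Can one verify that logical equivalence is a $\rho$-bisimulation\\
without knowing what its dual span is?
\end{center}

We show that one can. We first prove the required equation for predicates on
the image of the theory map. It then suffices to factor the two legs of the
dual span through these predicates by a single morphism. No property of that
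morphism is needed, because equations are preserved by precomposition.

Sections~\ref{sec:cml} and~\ref{sec:bis} contain the definitions needed to
state the theorem. The whole proof is in Section~\ref{sec:hm}, and in
Section~\ref{sec:compare} we compare it with the original.
Section~\ref{sec:examples}, on which the proof does not depend, gives examples,
including the case of positive modal logic left open
in~\cite[Remark~4.6]{GHK20}.

\paragraph{Earlier work}
The theorem is due to De Groot, Hansen and Kurz, and we cite it by the
numbering of the extended version of~\cite{GHK20}. It generalises a result of
Bakhtiari and Hansen~\cite{BH17} on finite sets; see also~\cite{BHK19}. We keep
two ideas from~\cite{GHK20}: faithfulness turns the monic part of the theory
map into an epimorphism, and this epimorphism can be cancelled after applying
$\fun{L}$. Factorising the theory map is a standard device in expressivity
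proofs, see e.g.~\cite{JS10}. We also use, and reprove, the folklore fact that
a cocone on a reflexive span has equal legs. Later frameworks obtain
Hennessy-Milner theorems from conditions on fibrations~\cite{KR21},
approximating families~\cite{KKKRH21}, Galois connections~\cite{BGKM23} or
density~\cite{FGHNSW23}. We know of no derivation of the present theorem from
these, and of no proof of it other than that in~\cite{GHK20}.

\section{Coalgebraic modal logic}\label{sec:cml}

We fix notation, following~\cite{GHK20}.

\paragraph{Logical connections}
A \emph{dual adjunction} consists of contravariant functors
$\fun{P}\colon\cat{C}\to\cat{A}$ and $\fun{S}\colon\cat{A}\to\cat{C}$ together
with a natural bijection $\cat{C}(X,\fun{S}A)\cong\cat{A}(A,\fun{P}X)$. Both
directions of the bijection are called \emph{transposition} and written
$(-)^\sharp$. The \emph{unit} $\eta_X\colon X\to\fun{SP}X$ is the transpose of
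$\id_{\fun{P}X}$. For $f\colon X\to\fun{S}A$ and $x\colon Z\to X$, naturality
gives
\begin{equation}\label{eq:transpose}
  (f\circ x)^\sharp=\fun{P}x\circ f^\sharp
  \qquad\text{and}\qquad
  f=\fun{S}(f^\sharp)\circ\eta_X .
\end{equation}
Let $\cat{C}'$ be the full subcategory of those $X$ for which $\eta_X$ is
invertible. This is the $\cat{C}$-side of the dual equivalence induced by the
adjunction.

\paragraph{Logics}
Fix an endofunctor $\fun{T}$ on $\cat{C}$. A \emph{logic} is an endofunctor
$\fun{L}$ on $\cat{A}$ with a natural transformation
$\rho\colon\fun{LP}\to\fun{PT}$. The \emph{complex algebra} of a coalgebra
$\gamma\colon X\to\fun{T}X$ is
$\gamma^*=\fun{P}\gamma\circ\rho_X\colon\fun{LP}X\to\fun{P}X$. Formulae are
given by an initial $\fun{L}$-algebra $\alpha\colon\fun{L}\Phi\to\Phi$, which
is assumed to exist. Their semantics is the unique morphism
$\sem\colon\Phi\to\fun{P}X$ with
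\begin{equation}\label{eq:sem}
  \gamma^*\circ\fun{L}\sem=\sem\circ\alpha ,
\end{equation}
and its transpose $\thy\colon X\to\fun{S}\Phi$ is the \emph{theory map}.
\emph{Logical equivalence} is the kernel pair $\pi,\pi'\colon B\to X$ of
$\thy$, that is, the pullback of $\thy$ along itself.

\paragraph{Relations and regular epis}
A \emph{relation} is a jointly monic span; every kernel pair is one. A
\emph{regular epi} is a coequaliser of some parallel pair of morphisms.

\section{Logic-induced bisimulations}\label{sec:bis}

As in~\cite{GHK20}, let $\cat{C}$ have pullbacks, and let either $\cat{A}$ have
pullbacks or $\cat{C}$ have pushouts. For us, the only purpose of these
assumptions is to make logical equivalence and the following pullback exist.

\begin{definition}
Let $(X_1,\gamma_1)$ and $(X_2,\gamma_2)$ be coalgebras, and let
$(B,\pi_1,\pi_2)$ be a relation between $X_1$ and $X_2$. Its \emph{dual span}
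is the pullback $(\ov{B},\ov{\pi}_1,\ov{\pi}_2)$ of $\fun{P}\pi_1$ and
$\fun{P}\pi_2$. In particular, the legs
$\ov{\pi}_i\colon\ov{B}\to\fun{P}X_i$ satisfy
\begin{equation}\label{eq:dual}
  \fun{P}\pi_1\circ\ov{\pi}_1=\fun{P}\pi_2\circ\ov{\pi}_2 .
\end{equation}
The relation is a \emph{$\rho$-bisimulation} if
\begin{equation}\label{eq:bis}
  \fun{P}\pi_1\circ\gamma_1^*\circ\fun{L}\ov{\pi}_1
  =\fun{P}\pi_2\circ\gamma_2^*\circ\fun{L}\ov{\pi}_2 .
\end{equation}
\end{definition}

\begin{example}\label{ex:classic}
Let $\fun{P}$ send a set to its Boolean algebra of subsets, and let $\fun{S}$
take ultrafilters. Then $\cat{C}'$ consists of the finite sets, and $\ov{B}$ of
the pairs $(U_1,U_2)$ such that $x_1\in U_1\Leftrightarrow x_2\in U_2$ for all
$(x_1,x_2)\in B$. Equation~\eqref{eq:bis} asks that these pairs be closed under
the modalities.
\end{example}

\section{Distinguishing power}

\subsection{Hennessy-Milner type theorem}\label{sec:hm}

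We now state and prove \cite[Theorem~4.4]{GHK20}.

\begin{theorem}[De Groot, Hansen and Kurz]\label{thm:hm}
Assume the following:
\begin{itemize}
\item[(i)] every morphism of $\cat{C}$ with domain in $\cat{C}'$ factors as a
  regular epi followed by a mono;
\item[(ii)] if the domain of a regular epi lies in $\cat{C}'$, then so does its
  codomain;
\item[(iii)] $\fun{S}$ is faithful;
\item[(iv)] $\fun{L}$ preserves epis.
\end{itemize}
If $(X,\gamma)$ is a $\fun{T}$-coalgebra with $X\in\cat{C}'$, then logical
equivalence $(B,\pi,\pi')$ is a $\rho$-bisimulation on $(X,\gamma)$.
\end{theorem}

\begin{proof}
By (i) we can write $\thy=m\circ e$, where $m\colon Y\to\fun{S}\Phi$ is monic
and $e\colon X\to Y$ is the coequaliser of some pair $u,v$.

\medskip\noindent
\textsl{Step 1: $\fun{L}(m^\sharp)$ is epic.}\;
By (ii) and~\eqref{eq:transpose} we have
$\fun{S}(m^\sharp)=m\circ\eta_Y^{-1}$, which is monic. So
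$g\circ m^\sharp=g'\circ m^\sharp$ implies $\fun{S}g=\fun{S}g'$, and then
$g=g'$ by (iii). Thus $m^\sharp$ is epic, and by (iv) so is
$\fun{L}(m^\sharp)$.

\medskip\noindent
\textsl{Step 2: Cancellation.}\;
Since $\sem=\fun{P}e\circ m^\sharp$, equation~\eqref{eq:sem} reads
$\gamma^*\circ\fun{LP}e\circ\fun{L}(m^\sharp)=\sem\circ\alpha$. Transposing
$\thy\circ\pi=\thy\circ\pi'$ shows that $\fun{P}\pi$ and $\fun{P}\pi'$ have the
same composite with $\sem$, hence with both sides of this equation. Cancelling
$\fun{L}(m^\sharp)$ leaves
\begin{equation}\label{eq:key}
  \fun{P}\pi\circ\gamma^*\circ\fun{LP}e
  =\fun{P}\pi'\circ\gamma^*\circ\fun{LP}e .
\end{equation}

\noindent
\textsl{Step 3: Substitution.}\;
Let $t,t'\colon X\to\fun{S}\ov{B}$ be the transposes of $\ov{\pi},\ov{\pi}'$,
so that~\eqref{eq:dual} reads $t\circ\pi=t'\circ\pi'$. The pairs
$(\id_X,\id_X)$ and $(u,v)$ are both identified by $\thy$, so both factor
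through its kernel pair $(\pi,\pi')$. The first gives $t=t'$, and the second
then gives $t\circ u=t\circ v$. Hence $t=t'=k\circ e$ for some
$k\colon Y\to\fun{S}\ov{B}$, that is,
$\ov{\pi}=\ov{\pi}'=\fun{P}e\circ k^\sharp$. Precomposing~\eqref{eq:key} with
$\fun{L}(k^\sharp)$ now yields
\[
  \fun{P}\pi\circ\gamma^*\circ\fun{L}\ov{\pi}
  =\fun{P}\pi'\circ\gamma^*\circ\fun{L}\ov{\pi}' . \qedhere
\]
\end{proof}

\subsection{Comparison with the known proof}\label{sec:compare}

The proof in~\cite{GHK20} also contains Step~1 and a cancellation as in Step~2.
There, however, the epi to be cancelled has codomain $\fun{L}\ov{B}$. Obtaining
it takes the following further steps.
\begin{enumerate}
\item[(a)] A morphism $h\colon\Phi\to\ov{B}$ is constructed from the universal
  property of the dual span.
\item[(b)] The kernel pair of $\thy$ is shown to be the kernel pair of $e$.
\item[(c)] The resulting pullback square is shown to be a pushout. This uses a
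  general criterion \cite[Lemma~A.2]{GHK20}, whose proof forms the kernel pairs
  of all four sides and compares them. It relies on the stability of split epis
  under pullback \cite[Lemma~A.1]{GHK20}, and on the fact that a regular epi is
  the coequaliser of its kernel pair.
\item[(d)] Since $\fun{P}$ turns pushouts into pullbacks, $\ov{B}$ is
  identified with $\fun{P}Y$, and $h$ with $m^\sharp$.
\end{enumerate}
Step~3 replaces all four. Reflexivity of $B$ alone would shorten (c), but would
leave (a), (b) and (d) in place. These disappear because we cancel at
$\fun{LP}Y$ and then use a morphism \emph{out of} $\fun{L}\ov{B}$, which need
be neither epic nor invertible. In a diagram:
\[
\begin{tikzcd}[column sep=5em, row sep=2.4em]
  \fun{L}\Phi
     \arrow[r, two heads, "{\fun{L}(m^\sharp)}"]
     \arrow[d, "\alpha" swap]
  & \fun{LP}Y
     \arrow[d, "{\gamma^*\circ\,\fun{LP}e}"]
  & \fun{L}\ov{B}
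     \arrow[l, "{\fun{L}(k^\sharp)}" swap] \\
  \Phi
     \arrow[r, "{\sem}" swap]
  & \fun{P}X
     \arrow[r, shift left, "{\fun{P}\pi}"]
     \arrow[r, shift right, "{\fun{P}\pi'}" swap]
  & \fun{P}B
\end{tikzcd}
\]
Each of the hypotheses (i)--(iv) is used once. The only limit and colimit whose
universal properties we use are the kernel pair in the statement and the
coequaliser supplied by (i). Of the dual span we use only
equation~\eqref{eq:dual}.

\subsection{Examples}\label{sec:examples}

\begin{example}
In the setting of Example~\ref{ex:classic}, $Y$ is the finite set of logical
equivalence classes. Step~1 expresses that every union of classes is defined by
a formula. Step~2 concludes that the modalities send unions of classes to
unions of classes. Step~3 observes that every element of $\ov{B}$ has the form
$(U,U)$ with $U$ a union of classes.
\end{example}

For the second example we record what Steps~2 and~3 prove by themselves.

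\begin{proposition}\label{prop:local}
Let $(X,\gamma)$ be any $\fun{T}$-coalgebra. If $\thy=m\circ e$, where $e$ is a
regular epi and $\fun{L}(m^\sharp)$ is epic, then logical equivalence is a
$\rho$-bisimulation on $(X,\gamma)$.
\end{proposition}

\begin{proof}
Steps~2 and~3 use neither (i)--(iv), nor $X\in\cat{C}'$, nor that $m$ is monic.
\end{proof}

\begin{example}\label{ex:positive}
Consider positive modal logic as in \cite[Example~2.6]{GHK20}, where it has no
proposition letters. Here $\fun{P}$ sends a topological space to its bounded
distributive lattice of opens, and $\fun{T}$ is the Vietoris functor. The
lattice $\fun{L}A$ is generated by symbols $\Box a$ and $\Diamond a$ for
$a\in A$. The relations say that $\Box$ preserves finite meets, that $\Diamond$
preserves finite joins, and that
\[
  \Box a\wedge\Diamond b\leq\Diamond(a\wedge b)
  \qquad\text{and}\qquad
  \Box(a\vee b)\leq\Box a\vee\Diamond b .
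\]
We claim that logical equivalence is a $\rho$-bisimulation whenever it has
finitely many classes.

If $a,b\in\Phi$ are complements of each other, then the relations show that
$\Box a$ and $\Diamond b$ are as well. So the complemented elements form a
subalgebra of $\Phi$, which by initiality is all of $\Phi$. The definable
subsets of $X$ are therefore closed under the Boolean operations. As they
separate the finitely many classes, every union of classes is definable. Write
$\thy=m\circ e$, where $e\colon X\to Y$ is the topological quotient by logical
equivalence, a regular epi. We have just seen that
$m^\sharp\colon\Phi\to\fun{P}Y$ is surjective. So $\fun{L}(m^\sharp)$ reaches
all generators and is surjective too, and Proposition~\ref{prop:local} applies.
\end{example}

\begin{remark}
Whether the functor $\fun{L}$ of Example~\ref{ex:positive} preserves epis is
left open in \cite[Remark~4.6]{GHK20}. It does not. Let $A$ be the powerset of
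$\{0,1,2\}$, and let $i$ be the inclusion into $A$ of the chain
$\emptyset\subset\{2\}\subset\{1,2\}\subset\{0,1,2\}$. Then $i$ is epic, since
the chain generates $A$ as a Boolean algebra, and complements are unique and
preserved by homomorphisms. Each $c\in A$ defines a homomorphism
$\fun{L}A\to 2$ that makes $\Box a$ true iff $c\subseteq a$, and $\Diamond a$
true iff $c\cap a\neq\emptyset$. The homomorphisms for $c=\{0,2\}$ and
$c=\{0,1,2\}$ differ at $\Diamond\{1\}$, but agree on $\Box a$ and $\Diamond a$
for every $a$ in the chain. Hence $\fun{L}i$ is not epic.
\end{remark}

\section{Conclusion}

We asked whether the Hennessy-Milner theorem for $\rho$-bisimulations can be
proved without computing the dual span. It can, under unchanged hypotheses, by
one cancellation followed by one substitution (Theorem~\ref{thm:hm}).

The restriction to $\cat{C}'$ serves only to factorise the theory map and to
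make $\fun{L}(m^\sharp)$ epic. De Groot, Hansen and Kurz ask whether it can be
dropped when $\fun{T}$ is finitary, a question we have not addressed. Step~3
applies to every factorisation of the theory map through a regular epi. Which
conditions on $\fun{T}$ and the propositional base then give
equation~\eqref{eq:key} when $\fun{L}(m^\sharp)$ is not epic?

\end{document}
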